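\documentclass[3p,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\flushleft\it Proof.}}{\hfill$\square$ \\}
\newenvironment{remark}{{\flushleft\it Remark.}}{\hfill$\square$ \\}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\NN{\mathbb{N}}
\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\Cat{\mathcal{C}}
\def\Prob{\operatorname{Prob}}
\def\re{\operatorname{Re}}
\def\g{\mathfrak{g}}
\def\gl{\mathfrak{gl}}
\def\sln{\mathfrak{sl}}
\def\Y{\mathrm{Y}}
\def\eps{\varepsilon}

\begin{document}

\begin{frontmatter}

\title{Composition factors of large tensor products of Yangian modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine asymptotically which irreducible modules occur in large
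tensor products of finite-dimensional modules of the Yangian of any
simple Lie algebra, and how many times they occur. Under an ampleness
condition, the first answer is an inclusion of Newton polytopes of
$q$-characters, and the second is the infimum of a ratio of
$q$-characters over positive values of the variables. For generic
cluster monomials we find the multiplicity up to a bounded factor.
The same results hold for quantum loop algebras.
\end{abstract}

\end{frontmatter}

%=============================================================================

\setcounter{section}{-1}
\section{Introduction}

\noindent
Khoroshkin, Nazarov and Shapiro \cite{KNS} defined the rational modules
of the Yangian $\Y(\gl_n)$ as the subquotients of tensor products of
vector and covector modules. They realized each irreducible rational
module as a quotient of a standard module $\Phi^\lambda_\mu$, which is a
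tensor product of exterior powers. This identifies one composition factor
of a tensor product. The general problem, which makes sense for the
Yangian $\Y(\g)$ of any simple Lie algebra $\g$, is to find all the
composition factors and their multiplicities.

For standard modules the multiplicities are given by Kazhdan--Lusztig
polynomials in type $A$ \cite{A}, and by the intersection cohomology of
quiver varieties in the simply laced types \cite{N1}. These descriptions
provide recursive algorithms, from which the size of a multiplicity is
hard to see. The cluster algebra structure discovered by Hernandez and
Leclerc \cite{HL1,HL2} provides many tensor products which are
irreducible or have length two \cite{KKOP,Q}.

For a reductive group the corresponding problem has a simple asymptotic
answer. The highest weights occurring in $V^{\otimes k}$, divided by $k$,
fill a convex polytope \cite{Br}. Their multiplicities grow exponentially,
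at a rate given by the Legendre transform of the logarithm of the
character of $V$; see \cite{B,KW,PR,TZ}, and \cite{COT} for related
questions in other monoidal categories. The multiplicities can be
extracted from the character of $V^{\otimes k}$ by the Weyl character
formula. No such formula is available for the irreducible
$\Y(\g)$-modules, and their tensor products are not semisimple.

The goal of this article is to give the asymptotic answer for Yangians.
Let $L(m)$ be the irreducible module whose Drinfeld polynomials have the
vector $m$ of root multiplicities. Let $\chi_y(V)$ be the value of the
$q$-character of $V$ at a point $y$ with positive coordinates. Evidently
\begin{equation}
\label{trivial}
[\,V^{\otimes k}:L(km)\,]\ \le\ \inf_{y>0}\
\frac{\chi_y(V)^k}{\chi_y(L(km))}\,.
\end{equation}
We show that on the exponential scale this is the only restriction.
More precisely, suppose that $V$ is ample in the sense of
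Subsection~\ref{sec:clusters}. For instance, $V$ can be any tensor
product whose factors include all the fundamental modules from the
relevant range of spectral parameters. Suppose that $m$ is relatively
interior to the convex set filled by the rescaled composition factors.
Then, for $k$ running through the multiples of a certain integer,
\begin{equation}
\label{main}
\lim_{k\to\infty}\,[\,V^{\otimes k}:L(km)\,]^{1/k}
\ =\ \inf_{y>0}\ \lim_{k\to\infty}\
\frac{\chi_y(V)}{\chi_y(L(km))^{1/k}}\,.
\end{equation}
This is Theorem~\ref{thm-rate}. The convex set itself is described in
Theorem~\ref{thm-support} by an inclusion of Newton polytopes.
Both theorems hold in all types and for arbitrary irreducible $L(m)$.

If $L(m)$ is real, then the right hand side of \eqref{main} is just
the infimum of the rational function $\chi_y(V)/\chi_y(L(m))$.
If $L(m)$ is a monomial in all the members of a cluster, then
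Theorem~\ref{thm-sharp} also gives the exact power of $k$ which
accompanies the exponential. In particular, we obtain asymptotics of the
Kazhdan--Lusztig multiplicities in large standard modules.

Our proof uses the truncated $q$-characters of \cite{HL1,HL2}.
They turn a coefficientwise inequality of Laurent polynomials into an
inequality of composition multiplicities, at the price of an auxiliary
tensor factor. The same factor can then be used any number of times.
This device of a catalyst, and the principle that positive characters
control asymptotic comparison in a semiring, come from the work of
Handelman \cite{Ha}, Strassen \cite{St}, Vrana \cite{V} and Fritz
\cite{F1}. The closest earlier result known to us is that of Fritz
\cite{F2} on containment of tensor powers of $\mathrm{SU}(n)$-modules.
We do not use their theorems, since we need explicit control of the
auxiliary factor.

We do not determine the individual multiplicities. Nor do we prove
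\eqref{main} on the boundary of the convex set, or for all modules $V$.
When $L(m)$ is not real, we have no closed formula for the limit on the
right hand side.

Section 1 collects the facts on $q$-characters which we need.
In Sections 2 and 3 we state the results for arbitrary and for real
composition factors. Section 4 contains the proofs.

%=============================================================================

\bigskip\section{Basic facts}

\subsection{}
\label{sec:char}

Let $(c_{ij})_{i,j\in I}$ be the Cartan matrix of $\g$. Let $d_i$ be the
coprime positive integers such that the matrix $(d_i\,c_{ij})$ is
symmetric. We write $\NN=\{0,1,2,\ldots\}$. All modules of $\Y(\g)$ will
be finite-dimensional. The \emph{$q$-character\/} $\chi(V)$ of a module
$V$ records the dimensions of the generalized eigenspaces of the
Drinfeld--Cartan generators \cite{FR,K}. It is a Laurent polynomial with
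coefficients in $\NN$, in variables $Y_{i,a}$ where $(i,a)\in I\times\CC$.
The map $\chi$ is a homomorphism from the Grothendieck ring.
By \cite{D} the irreducible modules $L(m)$ are labelled by the monomials
$Y^m=\prod Y_{i,a}^{\,m_{i,a}}$ with all $m_{i,a}\in\NN$.
The module $L(m)$ is \emph{fundamental\/} if $Y^m$ is a single variable.
We normalize the spectral parameter $a$ as in \cite{HL2}, so that the
role of the simple roots is played by
$$
A_{i,a}=Y_{i,a-d_i}\,Y_{i,a+d_i}
\prod_{c_{ji}=-1}Y_{j,a}^{-1}
\prod_{c_{ji}=-2}Y_{j,a-1}^{-1}Y_{j,a+1}^{-1}
\prod_{c_{ji}=-3}Y_{j,a-2}^{-1}Y_{j,a}^{-1}Y_{j,a+2}^{-1}\,.
$$
Call a subset $\Lambda\subset I\times\CC$ \emph{closed\/} if together
with any $(i,a)$ it contains the indices of all the variables occurring
in $A_{i,a+d_i}$ and in $A_{i,a-d_i}$. We will use three known facts.

\smallskip

(a) The monomial $Y^m$ has coefficient $1$ in $\chi(L(m))$. Every other
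monomial of $\chi(L(m))$ equals $Y^m$ times a non-empty product of the
$A_{j,b}^{-1}$; see \cite[Theorem 4.1]{FM}.

(b) If $Y^m=Y_{i,a}$ and the variable $Y_{j,b}$ occurs in $\chi(L(m))$,
then $b-a\in\NN$, and $(j,b)$ lies in every closed set containing
$(i,a)$; see \cite[Sections 5 and 6]{FM}.

(c) Suppose that $Y^m=Y_{i,a}\,Y_{i,a+2d_i}\ldots Y_{i,a'}$, so that
$L(m)$ is a Kirillov--Reshetikhin module. Then each product in (a)
contains the factor $A_{i,a'+d_i}^{-1}$; see \cite{N2} and
\cite[Lemma 4.4]{H}.

\smallskip

These facts are proved in the cited works for the quantum loop algebra of
$\g$, with $q$ not a root of unity. They pass to $\Y(\g)$ by the
equivalence of categories from \cite{GT}, which respects the
$q$-characters. We use nothing else about $\Y(\g)$. Therefore all our
results hold for the quantum loop algebra too.

\subsection{}

Fix a closed set $\Lambda$ whose spectral parameters lie in finitely many
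cosets of $\ZZ$ in $\CC$. Fix real numbers $\alpha\le\beta$ and put
$$
\Omega=\{\,(i,a)\in\Lambda\ |\ \alpha\le\re a\le\beta\,\}\,,
\qquad r=|\Omega|\,.
$$
Let $\Cat$ be the category of modules whose composition factors are of
the form $L(m)$ with $m\in\NN^\Omega$. Any given module belongs to
$\Cat$ for a suitable $\Omega$. From now on all modules are taken from
$\Cat$. Let $K$ be the Grothendieck group of $\Cat$ with real
coefficients. We denote a module and its class in $K$ by the same letter.

\subsection{}
\label{sec:clusters}

For modules $X_1,\ldots,X_r$ and $v\in\NN^r$ put
$X^v=X_1^{\otimes v_1}\otimes\ldots\otimes X_r^{\otimes v_r}$.
We will call $X_1,\ldots,X_r$ a \emph{cluster\/} if the modules $X^v$ are
irreducible and pairwise non-isomorphic, and if for each module $V$ there
is $v$ such that all composition factors of $V\otimes X^v$ are of the
form $X^w$. Then $X^v=L(\omega(v))$ for a linear map
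$\omega:\RR^r\to\RR^\Omega$. The next proposition is a version of results
of \cite{HL1,HL2}. We include a proof in Subsection~\ref{sec:pf-cluster}.

\begin{prop}
\label{prop-cluster}
The category $\Cat$ is closed under tensor products, and $K$ is a
commutative domain. The Kirillov--Reshetikhin modules labelled by the
monomials
\begin{equation}
\label{z}
z_{i,a}\ =\prod_{j\ge0\,:\,(i,\,a+2jd_i)\in\Omega}Y_{i,\,a+2jd_i}
\qquad\text{where}\qquad(i,a)\in\Omega
\end{equation}
form a cluster.
\end{prop}

Further clusters arise by mutation \cite{KKOP,Q}. Our theorems apply to
them as well, but the proofs do not depend on their existence.

For $R\in K$ let $[R:L(m)]$ be the coefficient of $L(m)$ in $R$.
Write $R\preceq R'$ if $[R:L(m)]\le[R':L(m)]$ for all $m$. This order is
preserved by multiplication by any element $\succeq0$. By (a) we have
$L(m+m')\preceq L(m)\,L(m')$. Hence for $R,R'\succeq0$
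\begin{equation}
\label{super}
[\,RR':L(m+m')\,]\ \ge\ [\,R:L(m)\,]\cdot[\,R':L(m')\,]\,.
\end{equation}

We will call a module $V$ \emph{ample\/} if there are a cluster
$X_1,\ldots,X_r$, a non-zero module $Z$ and a positive integer $s$
such that
\begin{equation}
\label{ample}
X_1\ldots X_r\,Z\ \preceq\ V^s.
\end{equation}
The tensor product of an ample module with any non-zero module is ample.
The tensor product of the members of a cluster is ample. So is the tensor
product of the $r$ fundamental modules of $\Cat$, because each module
\eqref{z} is a composition factor of a product of some of them.
Thus any non-zero module becomes ample after tensoring with one fixed
module.

%=============================================================================

\bigskip\section{Arbitrary composition factors}

\subsection{}
\label{sec:defs}

Fix a non-zero module $V$. For $k\in\NN$ and $m\in\NN^\Omega$ put
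$$
N_k(m)=[\,V^{\otimes k}:L(m)\,]\,,
\qquad
\Sigma=\{\,(k,m)\ |\ N_k(m)>0\,\}\,.
$$
By \eqref{super} the set $\Sigma$ is a semigroup. Let $\Gamma$ be the
group which it generates. Let $P(V)\subset\RR^\Omega$ be the closure of
the set of points $m/k$ where $(k,m)\in\Sigma$ and $k>0$.
It is a compact convex set.

Denote by $\Delta(V)$ the Newton polytope of $\chi(V)$, that is the convex
hull of the exponents of its monomials. Denote by $\chi_y(V)$ the value of
$\chi(V)$ at a point $y$ with positive real coordinates. Only finitely
many variables occur in the $q$-characters of the modules of $\Cat$,
namely those which occur for the $r$ fundamental modules.

Now take any $m\in\QQ_{\ge0}^\Omega$. Let $k$ run through the positive
integers such that $km\in\NN^\Omega$. Put
$$
\Delta_m=\bigcap_k\,\frac1k\,\Delta(L(km))\,,
\qquad
H_m(y)=\inf_k\ \chi_y(L(km))^{1/k}\,.
$$
The numbers $\chi_y(L(km))$ are submultiplicative in $k$, so the
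infimum is also the limit. By (a) we have $H_m(y)\ge y^m>0$. Define
\begin{equation}
\label{kappa}
\kappa(m)\,=\,\inf_{y>0}\ \frac{\chi_y(V)}{H_m(y)}\,.
\end{equation}
With a monomial in place of $H_m(y)$ this would be the capacity of a
polynomial, as in \cite{G}. The inequality \eqref{trivial} shows that
for every $k$ as above
\begin{equation}
\label{upper}
N_k(km)\,\le\,\kappa(m)^k\,.
\end{equation}

\subsection{}

Our first theorem says which composition factors occur.
It is proved in Subsection~\ref{sec:pf-main}.

\begin{theorem}
\label{thm-support}
If\/ $V$ is ample, then $P(V)$ is the closure of the set
$$
\{\,m\in\QQ_{\ge0}^\Omega\ |\ \Delta_m\subset\Delta(V)\,\}\,.
$$
\end{theorem}

If $V=V_1^{\otimes a_1}\otimes\ldots\otimes V_n^{\otimes a_n}$, then
$\Delta(V)$ is the Minkowski sum of the polytopes $a_i\,\Delta(V_i)$.
Hence the inclusion in the theorem amounts to a finite list of
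inequalities
$$
\max_{\Delta_m}\,\ell\ \le\
a_1\max_{\Delta(V_1)}\ell\,+\ldots+\,a_n\max_{\Delta(V_n)}\ell
$$
where the linear forms $\ell$ depend neither on $m$ nor on
$a_1,\ldots,a_n$.

Our second theorem says how often the composition factors occur.
Its proof is also given in Subsection~\ref{sec:pf-main}.
For a rational point $m\in P(V)$ let $k_0$ be the least positive integer
such that $k_0(1,m)\in\Gamma$. It exists because $(1,m)$ is a rational
vector in the real span of $\Gamma$. The module $L(km)$ can occur in
$V^{\otimes k}$ only if $k_0$ divides $k$.

\begin{theorem}
\label{thm-rate}
Let $V$ be ample, and let $m$ be a rational point of the relative
interior of\/ $P(V)$. Then $L(km)$ occurs in $V^{\otimes k}$ for all
sufficiently large multiples $k$ of\/ $k_0$, and along these multiples
$$
\lim_{k\to\infty}\,[\,V^{\otimes k}:L(km)\,]^{1/k}\,=\,\kappa(m)\,.
$$
\end{theorem}

The same argument will give the growth of the total number of composition
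factors.

\begin{corollary}
\label{cor-length}
If\/ $V$ is ample, then the $k$th root of the length of\/ $V^{\otimes k}$
tends to the supremum of $\kappa(m)$ over $m\in\QQ_{\ge0}^\Omega$.
\end{corollary}

%=============================================================================

\bigskip\section{Real composition factors}

\subsection{}

An irreducible module is \emph{real\/} if all its tensor powers are
irreducible. For example, the modules $X^v$ are real for every cluster.
Non-real modules exist by \cite{L}. If $L(pm)$ is real for some positive
integer $p$, then the limits in Subsection~\ref{sec:defs} disappear:
$$
\Delta_m=\frac1p\,\Delta(L(pm))\,,
\qquad
\kappa(m)^p=\inf_{y>0}\ \frac{\chi_y(V)^p}{\chi_y(L(pm))}\,.
$$
Thus two $q$-characters determine the growth of the whole sequence of
multiplicities. In this case Subsection~\ref{sec:pf-main} also provides
an error term.

\begin{theorem}
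\label{thm-real}
Under the assumptions of Theorem~\ref{thm-rate} suppose that $L(pm)$ is
real for some positive integer $p$. Then there is $C>0$ such that for
all large multiples $k$ of\/ $k_0$
$$
\kappa(m)^k\,e^{-C\sqrt{k\log k}}\ \le\
[\,V^{\otimes k}:L(km)\,]\ \le\ \kappa(m)^k\,.
$$
\end{theorem}

\subsection{}

For monomials involving all members of a cluster we get the exact order
of growth. The next theorem and its corollary are proved in
Subsection~\ref{sec:pf-sharp}.

\begin{theorem}
\label{thm-sharp}
Let $V$ be a non-zero module, and let $\rho=\dim P(V)$. Let $m$ be a
rational point of the relative interior of\/ $P(V)$. Suppose that for
some cluster $m=\omega(v)$ where all coordinates of $v$ are positive.
Then there is $C>0$ such that for all large multiples $k$ of\/ $k_0$
$$
C^{-1}\,k^{-\rho/2}\,\kappa(m)^k\ \le\
[\,V^{\otimes k}:L(km)\,]\ \le\ C\,k^{-\rho/2}\,\kappa(m)^k\,.
$$
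\end{theorem}

For the cluster \eqref{z} the condition on $v$ means that
\begin{equation}
\label{increasing}
m_{i,a}>m_{i,a-2d_i}\quad\text{for all}\quad(i,a)\in\Omega\,,
\end{equation}
where the coordinates of $m$ outside of $\Omega$ are zero.

\begin{corollary}
\label{cor-weight}
Let $m$ be a rational point of the relative interior of\/ $P(V)$ which
satisfies \eqref{increasing}. For all large multiples $k$ of\/ $k_0$, the
ratio of\/ $[\,V^{\otimes k}:L(km)\,]$ to the coefficient of\/ $Y^{km}$
in $\chi(V)^k$ lies between $1$ and a positive constant.
\end{corollary}

\subsection{}

Here is the smallest example. Let $\g=\sln_2$ and $\Omega=\{0,2\}$, where
the index $i$ is omitted. Let $T_0,T_2$ be the two fundamental modules.
The cluster \eqref{z} consists of $T_2$ and of the three-dimensional
module $W=T_0T_2-1$. Take $V=T_0\,T_2^2=T_2\,(1+W)$. Then $P(V)$ consists
of the points $m=(\theta,1+\theta)$ with $0\le\theta\le1$, and
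$$
\kappa(m)=\inf_{x>0}\,\frac{1+x}{x^\theta}
=\theta^{-\theta}(1-\theta)^{\theta-1}\,,
\qquad
N_k(km)=\binom{k}{k\theta}\,.
$$
In this case Theorem~\ref{thm-sharp} agrees with the Stirling formula.

\begin{remark}
A standard rational $\Y(\gl_n)$-module $\Phi^\lambda_\mu$ of \cite{KNS}
restricts to a tensor product of fundamental $\Y(\sln_n)$-modules.
The centre of $\Y(\gl_n)$ acts on it by scalars, so the restriction
preserves composition multiplicities. If each fundamental module of
$\Cat$ is among the factors, then the restriction is ample.
Passing to $V^{\otimes k}$ and $L(km)$ means repeating each pair
$(\lambda_a,\mu_a)$ $k$ times, both in the label of the standard module
and in that of the irreducible one. Our theorems describe the growth of
the Kazhdan--Lusztig multiplicities from \cite{A} under this repetition.
\end{remark}

%=============================================================================

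\bigskip\section{The proofs}

\subsection{}
\label{sec:pf-cluster}

We begin with Proposition~\ref{prop-cluster}. Call $A_{j,b}$ \emph{outer\/}
if $\re b+d_j>\beta$. In $A_{j,b}^{-1}$ the variable $Y_{j,b+d_j}$ has
exponent $-1$, and the spectral parameters of all the other variables
have smaller real part. Consider a monomial $Y^m\prod A_{j,b}^{-1}$ where
$m\in\NN^\Omega$ and at least one factor is outer. Then

\smallskip

$(*)$ the largest real part of a spectral parameter in this monomial
exceeds $\beta$, and all the variables at which it is attained have
negative exponents.

\smallskip

Each irreducible module in $\Cat$ is a composition factor of a product of
fundamental modules from $\Cat$. So by (a) and (b), every monomial in the
$q$-character of a product of modules from $\Cat$ either has the property
$(*)$, or involves only the variables indexed by $\Omega$. The label of a
composition factor has no negative exponents, and hence is of the second
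kind. Thus $\Cat$ is closed under tensor products.

Let $\chi^-(V)$ be the sum of the terms of the second kind in $\chi(V)$.
A product of two monomials as above has the property $(*)$ if at least
one of them does. Therefore $\chi^-$ is a ring homomorphism on $K$.
It is injective by the triangularity (a). So $K$ is a commutative domain.

By (c) the homomorphism $\chi^-$ maps the module labelled by \eqref{z} to
the single monomial $z_{i,a}$. Any product of these modules is also mapped
to a single monomial, with coefficient $1$. Hence this product is
irreducible. The $z_{i,a}$ form a basis of the group of Laurent monomials
in the variables indexed by $\Omega$. So the products are pairwise
non-isomorphic. Moreover, for any $V$ some monomial multiple of
$\chi^-(V)$ is a polynomial in the $z_{i,a}$. By the injectivity of
$\chi^-$ we get the last property of a cluster.
Proposition~\ref{prop-cluster} is proved.

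\subsection{}
\label{sec:pf-positive}

Take any cluster $X_1,\ldots,X_r$. By its definition, the domain $K$ is
embedded in $\RR[x_1^{\pm1},\ldots,x_r^{\pm1}]$ so that
$X_j\mapsto x_j$. We write $R(x)$ for the image of $R\in K$.
The image of a module has coefficients in $\NN$. We have the following
two implications.

\smallskip

(i) If $R\preceq R'$, then $R(x)\le R'(x)$ coefficientwise.

(ii) If $R(x)$ and $R'(x)$ are \emph{polynomials\/} and
$R(x)\le R'(x)$ coefficientwise, then $R\preceq R'$.

\smallskip

\noindent
The second holds because the monomials $x^v$ with $v\in\NN^r$ are classes
of irreducible modules. Note also that $\omega$ maps $\ZZ^r$ bijectively
onto $\ZZ^\Omega$. It is injective because the $X^v$ are distinct. It is
surjective because $L(m+\omega(v))\preceq L(m)\,X^v$ has the form $X^w$
for a suitable $v$.

A \emph{positive character\/} is an algebra homomorphism $\psi:K\to\RR$
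which is positive on all irreducible modules. For every cluster, the
positive characters are exactly the evaluations at the points
$x\in\RR_{>0}^r$. Define $H_m(\psi)$ as in Subsection~\ref{sec:defs},
with $\psi$ instead of $\chi_y$.

\begin{lemma}
\label{lem-kappa}
For any $m\in\QQ_{\ge0}^\Omega$ we have $H_m(\psi)>0$ and
$\kappa(m)=\inf_\psi\,\psi(V)/H_m(\psi)$. Further, $\kappa(m)>0$ if and
only if $\Delta_m\subset\Delta(V)$.
\end{lemma}

\begin{proof}
Each $\chi_y$ is a positive character, so the infimum over $\psi$ does not
exceed $\kappa(m)$. Conversely, by using the cluster \eqref{z} we see that
any $\psi$ is the evaluation of $\chi^-$ at some
$y\in\RR_{>0}^\Omega$. In particular $H_m(\psi)\ge y^m>0$. Extend $y$ to
a point $y(\tau)$ by setting
$$
Y_{i,a}=\exp(\tau^{\,\re a-\beta})
\quad\text{whenever}\quad\re a>\beta\,.
$$
As $\tau\to+\infty$, each monomial with the property $(*)$ tends to zero.
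So $\chi_{y(\tau)}(V)\to\psi(V)$, while $H_m(y(\tau))\ge H_m(\psi)$ for
all $\tau$. Hence $\kappa(m)\le\psi(V)/H_m(\psi)$.

To prove the last statement put $y=e^t$. For a non-zero module $W$ let
$\varphi_W$ be the support function of the polytope $\Delta(W)$. Since the
coefficients of $\chi(W)$ are positive integers,
$$
\varphi_W(t)\,\le\,\log\chi_y(W)\,\le\,\varphi_W(t)+\log\dim W\,.
$$
The polytopes $\Delta(L(km))/k$ decrease when $k$ is replaced by a
multiple. So the support function $\varphi$ of $\Delta_m$ is the infimum
of their support functions. The numbers $k^{-1}\log\dim L(km)$ are
bounded. Therefore $\log\chi_y(V)-\log H_m(y)$ differs from
$\varphi_V(t)-\varphi(t)$ by a bounded function of $t$. By homogeneity,
it is bounded below if and only if $\varphi\le\varphi_V$.
\end{proof}

Below $|t|$ denotes the sum of the absolute values of the coordinates of a
vector $t$. Put
$$
u(x)=\prod_{j=1}^r\,(x_j+x_j^{-1})\,,
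\quad\text{so that}\quad u(e^t)\ge e^{|t|}\,.
$$

\begin{lemma}
\label{lem-approx}
Suppose that $\kappa(m)>0$. Take any $\eps>0$ and any positive integer
$p_0$ with $p_0m\in\NN^\Omega$. There are a positive multiple $p$ of\/
$p_0$ and an integer $0\le q\le2\eps p$ such that
\begin{equation}
\label{approx}
L(pm)(x)\ \le\ e^{\eps p}\,\kappa(m)^{-p}\ V(x)^p\,u(x)^q
\quad\text{for all}\quad x\in\RR_{>0}^r\,.
\end{equation}
If $L(p_0m)$ is real, then \eqref{approx} holds with $p=p_0$ and
$\eps=q=0$.
\end{lemma}

\begin{proof}
The last statement is immediate from Lemma~\ref{lem-kappa}. In general let
$p$ run through the numbers $2^jp_0$. Put $h_p(t)=p^{-1}\log L(pm)(e^t)$.
Let $p\,\varphi_p$ be the support function of the Newton polytope of
$L(pm)(x)$. By (i) both $h_p$ and $\varphi_p$ decrease with $p$. We have
$$
\varphi_p\le h_p\le\varphi_p+C
\quad\text{where}\quad C=h_{p_0}(0)\,.
$$
The limit $h$ of the functions $h_p$ is the logarithm of $H_m$, and so is
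finite. Hence the limit $\varphi$ of the $\varphi_p$ is finite too, and
$\varphi\le h$. Both limits are convex on $\RR^r$, and therefore
continuous. By the Dini theorem both sequences converge uniformly on
compact sets.

For large $p$ we thus have $h_p-h\le\eps$ on the set $|t|\le2C/\eps$, and
$\varphi_p-\varphi\le\eps|t|/2$ everywhere by homogeneity. Outside of
that set $h_p-h\le\varphi_p-\varphi+C\le\eps|t|$. So for all $t$
$$
h_p(t)\ \le\ h(t)+\eps+\eps|t|\ \le\
\log V(e^t)-\log\kappa(m)+\eps+\eps|t|\,,
$$
where Lemma~\ref{lem-kappa} has been used again.
Take $p\ge1/\eps$ and $q=\lceil\eps p\rceil$.
\end{proof}

\subsection{}

We need two elementary lemmas. The first is a form of the method of types
from information theory. The second is a standard property of semigroups;
compare with \cite{Kh}.

\begin{lemma}
\label{lem-types}
Let $f$ be a non-zero Laurent polynomial in $x_1,\ldots,x_r$ with
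coefficients in $\NN$. There are $M,b\in\NN$ with the following property.
Let $B$ be the sum of all monomials $x^v$ with $-b\le v_j\le b$. For any
$n\ge1$ and $w\in\ZZ^r$ the coefficient of $x^w$ in $f^nB$ is at least
$$
(n+1)^{-3M}\,\inf_{x>0}\,f(x)^n\,x^{-w}\,.
$$
\end{lemma}

\begin{proof}
Write $f=x^{w_1}+\ldots+x^{w_M}$, allowing repetitions. Put
$b=|w_1|+\ldots+|w_M|$. We may assume that the infimum is positive.
By the Legendre duality between the entropy and the logarithm of a sum of
exponentials, the infimum equals $e^{nS(\pi)}$ for some probability vector
$\pi$ with $\sum\pi_iw_i=w/n$. Here $S(\pi)=-\sum\pi_i\log\pi_i$.
Choose $n_i\in\NN$ with the sum $n$ such that $|n_i-n\pi_i|\le1$.
Put $\pi'_i=n_i/n$. Then
$$
\frac{n!}{n_1!\ldots n_M!}\,\ge\,(n+1)^{-M}e^{nS(\pi')}
\quad\text{and}\quad
n\,|S(\pi')-S(\pi)|\,\le\,M(1+\log n)\,\le\,2M\log(n+1)\,.
$$
This multinomial coefficient contributes to the term of $f^n$ with the
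exponent $\sum n_iw_i$. That exponent differs from $w$ by at most $b$ in
each coordinate.
\end{proof}

\begin{lemma}
\label{lem-semigroup}
Let $V$ be any non-zero module, and let $m$ be a rational point of the
relative interior of\/ $P(V)$. There is $C_0>0$ such that
$j(1,m)+\gamma\in\Sigma$ for every $\gamma\in\Gamma$ and every multiple
$j$ of\/ $k_0$ with $j\ge C_0(1+|\gamma|)$.
\end{lemma}

\begin{proof}
The vector $(1,m)$ is interior to the convex cone spanned by $\Sigma$ in
the real span of $\Gamma$. So we can find
$\sigma_1,\ldots,\sigma_N\in\Sigma$ which generate $\Gamma$, such that
$(1,m)=\sum c_i\sigma_i$ with all $c_i>0$. Then
$j(1,m)+\gamma=\sum t_i\sigma_i$ for some real $t_i=jc_i+O(|\gamma|)$.
The difference between this vector and
$\sum\lfloor t_i\rfloor\sigma_i$ is bounded and belongs to $\Gamma$.
Hence it is an integer combination of the $\sigma_i$ with bounded
coefficients. So $j(1,m)+\gamma$ is a combination of the $\sigma_i$ with
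integer coefficients $jc_i+O(1+|\gamma|)$. These are non-negative if
$C_0$ is large enough.
\end{proof}

\subsection{}

The next proposition is the main step. It converts an inequality between
functions on $\RR_{>0}^r$ into a lower bound for a composition
multiplicity. Let $V$ be ample. In this and in the next subsection we use
the cluster from \eqref{ample}.

\begin{prop}
\label{prop-key}
There is $C_1>0$, depending only on the data in \eqref{ample}, with the
following property. Suppose that $\mu\in\NN^\Omega$, $c\in\RR$ and the
integers $p\ge1$, $q\ge0$ satisfy
\begin{equation}
\label{hyp}
L(\mu)(x)\ \le\ e^{-c}\,V(x)^p\,u(x)^q
\quad\text{for all}\quad x\in\RR_{>0}^r\,.
\end{equation}
Then there is $C_2>0$ such that for any integers $n,l\ge1$ one can find
$(k',m')\in\Sigma$ with
\begin{align}
\label{near}
|\,(k',m')-nl\,(p,\mu)\,|\ &\le\ C_1\,qnl+C_2\,(l+n)\,,
\\
\label{large}
\log N_{k'}(m')\ &\ge\ (c-C_1q)\,nl-C_2\,l\log(n+1)\,.
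\end{align}
\end{prop}

\begin{proof}
Write $X=X_1\ldots X_r=L(\xi)$. Choose $D\in\NN$ such that both
$X^DL(\mu)$ and $X^DV^p$ are polynomials in $x$. Apply
Lemma~\ref{lem-types} to $f=V^pu^q$. For any $w$ the coefficient of $x^w$
in $L(\mu)^n$ does not exceed the infimum of $L(\mu)(x)^n\,x^{-w}$.
By \eqref{hyp} we get the coefficientwise inequality
\begin{equation}
\label{coef}
L(\mu)^n\ \le\ \lambda\,V^{pn}\,u^{qn}B
\quad\text{where}\quad
\lambda=e^{-cn}(n+1)^{3M}\,.
\end{equation}
Put $d=qn+b$ and $U=X^du^{qn}B$. Then $U$ is a sum of
$$
\sigma=2^{rqn}(2b+1)^r
$$
monomials, counted with repetitions, whose exponents lie between $0$ and
$2d$. So $U\in K$ and $U\succeq0$. Consider the following three elements
$\succeq0$ of $K$:
$$
R=L(\mu)^nX^d\,,\qquad R'=\lambda\,V^{pn}\,U\,,\qquad G=X^{Dn}\,.
$$
Both $RG$ and $R'G$ are polynomials in $x$. By \eqref{coef} and by the
implication (ii) of Subsection~\ref{sec:pf-positive} we have
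$RG\preceq R'G$. The factor $G$ can now be reused:
$$
R^{\,l}G\ \preceq\ R^{\,l-1}R'\,G\ \preceq\ \ldots\ \preceq\ (R')^{l}\,G\,.
$$
The left hand side contains $L(\nu)$ where $\nu=nl\mu+(dl+Dn)\,\xi$.
Put $E=2dl+Dn$. The element $U^lG$ is a sum of $\sigma^l$ classes $X^v$
with $0\le v_j\le E$. Hence for at least one of them
$$
[\,V^{pnl}X^v:L(\nu)\,]\ \ge\ (\lambda\sigma)^{-l}\,.
$$

Let $L(\zeta)$ be a composition factor of the module $Z$ from
\eqref{ample}. Put $v'_j=E-v_j$. Multiply $V^{pnl}X^v$ by $X^{v'}Z^E$.
The product is $V^{pnl}(XZ)^E\preceq V^{pnl+sE}$. By \eqref{super} we
obtain $N_{k'}(m')\ge(\lambda\sigma)^{-l}$ where
$$
k'=pnl+sE\,,\qquad m'=\nu+\omega(v')+E\zeta\,.
$$
The left hand side of \eqref{near} is at most $E$ times a constant which
depends only on $s,\omega,\zeta$. Since $E=2qnl+2bl+Dn$, this gives
\eqref{near}. The inequality \eqref{large} follows from
$$
-\log(\lambda\sigma)=cn-rqn\log2-3M\log(n+1)-r\log(2b+1)\,.
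$$
\end{proof}

\subsection{}
\label{sec:pf-main}

Let us prove Theorem~\ref{thm-support}. If $(k,km)\in\Sigma$ and $k>0$,
then $\kappa(m)\ge1$ by \eqref{upper}. So $\Delta_m\subset\Delta(V)$ by
Lemma~\ref{lem-kappa}. Conversely, suppose that
$\Delta_m\subset\Delta(V)$, so that $\kappa(m)>0$. Given $\eps>0$,
Lemma~\ref{lem-approx} provides \eqref{hyp} with
\begin{equation}
\label{choice}
\mu=pm\,,\qquad c=p\,(\log\kappa(m)-\eps)\,,\qquad q\le2\eps p\,.
\end{equation}
Apply Proposition~\ref{prop-key} with $l=n$ sufficiently large. We get
$(k',m')\in\Sigma$ such that
\begin{equation}
\label{both}
\Bigl|\,\frac{(k',m')}{pn^2}-(1,m)\,\Bigr|\le3C_1\eps\,,
\qquad
\frac{\log N_{k'}(m')}{pn^2}\ge\log\kappa(m)-(1+3C_1)\,\eps\,.
\end{equation}
The constant $C_1$ does not depend on $\eps$. So the first inequality
shows that $m\in P(V)$. Theorem~\ref{thm-support} follows.

The length of $V^{\otimes k}$ is supermultiplicative in $k$. Hence its
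$k$th root converges to its supremum. By \eqref{both} the limit is at
least $\kappa(m)$ for every $m$. On the other hand, $V^{\otimes k}$ has
only $O(k^r)$ non-isomorphic composition factors. Their multiplicities are
bounded by \eqref{upper}. This proves Corollary~\ref{cor-length}.

Now let $m$ be a rational point of the relative interior of $P(V)$.
Lemma~\ref{lem-semigroup} with $\gamma=0$ gives the first statement of
Theorem~\ref{thm-rate}. In particular $\kappa(m)\ge1$. Make the choice
\eqref{choice} with $p$ divisible by $k_0$. For a large multiple $k$ of
$k_0$ put $n=\lceil\sqrt{k\log k}\,\rceil$. Let $l$ be the largest
integer with
\begin{equation}
\label{room}
pnl+C_0\,(1+C_1\,qnl+C_2\,(l+n))\ \le\ k\,.
\end{equation}
For fixed $p$ and $q$ we then have
$$
l=O(k/n)\qquad\text{and}\qquad nl=\frac{k}{p+C_0C_1q}+O(n)\,.
$$
Take $(k',m')$ from Proposition~\ref{prop-key}. The vector
$\gamma=pnl\,(1,m)-(k',m')$ belongs to $\Gamma$. By \eqref{near} and
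\eqref{room} we can apply Lemma~\ref{lem-semigroup} with $j=k-pnl$.
It shows that $(k-k',\,km-m')\in\Sigma$. So $N_k(km)\ge N_{k'}(m')$ by
\eqref{super}. By \eqref{large} we conclude that
\begin{equation}
\label{final}
\log N_k(km)\ \ge\
\frac{\log\kappa(m)-\eps-C_1\,q/p}{1+C_0C_1\,q/p}\ k
\,-\,O\bigl(\sqrt{k\log k}\,\bigr)\,.
\end{equation}
Here $q/p\le2\eps$, while $C_0$ and $C_1$ do not depend on $\eps$.
Divide by $k$, let $k\to\infty$ and then let $\eps\to0$. Together with
\eqref{upper} this proves Theorem~\ref{thm-rate}.

Under the assumption of Theorem~\ref{thm-real} we can choose a multiple
$p$ of $k_0$ such that $L(pm)$ is real. By the last statement of
Lemma~\ref{lem-approx} the argument above then applies with $\eps=q=0$.
Thus Theorem~\ref{thm-real} follows from \eqref{final} and \eqref{upper}.

\subsection{}
\label{sec:pf-sharp}

It remains to prove Theorem~\ref{thm-sharp} and its corollary. We use the
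cluster given in the theorem. Put $f=V^{k_0}$ and $\bar v=k_0v$. Since
$\omega(\bar v)=k_0m$ is integral, all coordinates of $\bar v$ are
positive integers. Write $f(x)=\sum f_w\,x^w$. Choose $D\in\NN$ such that
every coordinate of every exponent of $f$ is at least $-D$. If all
coordinates of $w'\in\ZZ^r$ are at least $D$, then
\begin{equation}
\label{step}
X^{w'}f\,=\,\sum_w\,f_w\,X^{w'+w}
\end{equation}
is the decomposition into irreducible classes.
By Lemma~\ref{lem-semigroup} we have $X^{j\bar v}\preceq f^j$ for all
large $j$.

Let $Q$ be the Newton polytope of $f(x)$, and let
$P'=\omega^{-1}(k_0P(V))$. Any rational point $w\in P'$ close to $\bar v$
is relatively interior to $P'$ and has positive coordinates.
By Lemma~\ref{lem-semigroup} we have $X^{nw}\preceq f^n$ for some $n$, so
that $w\in Q$. Conversely, let $w$ be an exponent of $f$. Then
\eqref{step} shows that $(j\bar v+w)/(j+1)\in P'$ for large $j$. So $w$
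lies in the affine span of $P'$. Therefore $\dim Q=\rho$, and $\bar v$ is
relatively interior to $Q$.

It follows that the infimum of $f(x)\,x^{-\bar v}$ is attained at a point
$x_*\in\RR_{>0}^r$. By Lemma~\ref{lem-kappa} this infimum equals
$\bar\kappa=\kappa(m)^{k_0}$. Let $S_0=0,S_1,S_2,\ldots$ be the random
walk which makes the step $w$ with the probability $f_w\,x_*^w/f(x_*)$.
Since $x_*$ is a critical point, the mean step is $\bar v$. We have
\begin{equation}
\label{sharp-upper}
[\,f^n:X^{n\bar v}\,]\ \le\
\text{coefficient of $x^{n\bar v}$ in $f^n$}\ =\
\bar\kappa^{\,n}\,\Prob(S_n=n\bar v)\,.
\end{equation}
The left hand side is positive for all large $n$. Using two consecutive
values of $n$, we see that the centred steps $w-\bar v$ lie in the lattice
of rank $\rho$ generated by the differences of steps. So the centred walk
is strongly aperiodic on this lattice. By the local limit theorem
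\cite[Section 7]{Sp} there are $c_1,c_2>0$ such that for large $n$
\begin{equation}
\label{llt}
\Prob(S_n=n\bar v)\ge c_1\,n^{-\rho/2}\,,
\qquad
\sup_w\ \Prob(S_n=w)\le c_2\,n^{-\rho/2}\,.
\end{equation}
Thus \eqref{sharp-upper} gives the upper bound in the theorem.

To get the lower bound, fix a large $j\ge2D$. Let $F_i$ be the event that
some coordinate of $j\bar v+S_i$ is less than $D$. Starting from
$X^{j\bar v}\preceq f^j$ and applying \eqref{step} repeatedly, we obtain
\begin{equation}
\label{sharp-lower}
[\,f^{j+n}:X^{(j+n)\bar v}\,]\ \ge\ \bar\kappa^{\,n}\,
\Prob(\,S_n=n\bar v\text{ and none of $F_0,\ldots,F_{n-1}$ occurs}\,)\,.
\end{equation}
In the event $F_i$ some coordinate of $S_i$ deviates from its mean by at
least $(i+j)/2$. The steps are bounded. So by the Hoeffding inequality
$\Prob(F_i)\le r\,e^{-\delta(i+j)}$, where $\delta>0$ depends neither on
$i$ nor on $j$. For $i\le n/2$ we also apply the second inequality in
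\eqref{llt} to the last $n-i$ steps, which are independent of $F_i$.
Then for large $n$
$$
\sum_{i<n}\,\Prob(\,S_n=n\bar v\text{ and }F_i\,)\ \le\
\frac{r}{1-e^{-\delta}}\,
\Bigl(\,c_2\,e^{-\delta j}\,(n/2)^{-\rho/2}+e^{-\delta n/2}\,\Bigr)\,.
$$
If $j$ has been chosen large enough, then for all large $n$ this is at
most $c_1n^{-\rho/2}/2$. Hence the probability in \eqref{sharp-lower} is
at least $c_1n^{-\rho/2}/2$. Since $j$ is fixed, Theorem~\ref{thm-sharp}
follows.

Finally, take the cluster \eqref{z} and put $k=nk_0$. The middle term of
\eqref{sharp-upper} is then the coefficient of $Y^{km}$ in $\chi^-(V)^k$,
which is the same as its coefficient in $\chi(V)^k$. We have just shown
that both sides of the inequality \eqref{sharp-upper} are of the order
$\bar\kappa^{\,n}n^{-\rho/2}$. This proves Corollary~\ref{cor-weight}.

%=============================================================================

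\end{document}
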